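\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\Eo}{{\mathtt E}_{\omega}}
\newcommand{\I}{{\mathbf 1}}
\let\phi=\varphi
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{The shape theorem for branching random walks\\
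in stationary ergodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider branching random walks on $\Z^d$ in a stationary ergodic
environment. We prove that, almost surely, the population either is
subexponential or obeys the full shape theorem, with the local growth exponent
of its quenched mean. Comets and Popov showed that only the second alternative
occurs if particles cannot die and the environment is finitely dependent. We
replace finite dependence by the positivity of first-passage time constants
attached to the set of branching sites. When the law of this set has the
symmetries of the lattice, this condition is necessary and sufficient for the
theorem to hold whatever the motion of the particles. It is satisfied under
mixing at a polylogarithmic rate, and also when the environment can be
approximated by $r$-dependent ones with error $O(r^{-\gamma})$, $\gamma>d-1$.
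For $d\geq2$ the exponent $d-1$ cannot be lowered.
\\[.3cm]{\bf Keywords:} shape theorem, growth exponent, ergodic environment,
first-passage percolation, mixing
\\[.3cm]{\bf AMS subject classifications:} Primary 60K37; secondary 60J80, 60K35
\end{abstract}

\section{Introduction and results}
\label{s_intro}

Consider a population of particles on $\Z^d$. In one unit of time each particle
is replaced by a random brood, scattered over nearby sites. The law of the brood
is attached to the site of the parent. These laws form a random field, the
\emph{environment}, which is sampled once and never changes.

Comets and Popov introduced this process in~\cite{CP1} and described its growth
in~\cite{CP}, for finitely dependent environments and particles that cannot die.
There is a concave function~$\beta$, positive somewhere, such that the mean
number of particles at~$x$ at time~$n$ is $\exp\{n\beta(x/n)+o(n)\}$. With
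probability one the number of particles has the same asymptotics where
$\beta>0$, and the occupied set has the limiting shape $\{\beta\geq0\}$.
Related results on survival and growth were later obtained for independent
environments on the line~\cite{BGK,GMPV} and in space-time~\cite{CY,GM}.

The authors of~\cite{CP} expected their theorems to remain true under more
general dependence. The purpose of this paper is to find out how far this is
the case. For the \emph{mean} there is no obstacle. It is the partition function
of a random walk in a random potential, whose exponential rate is known to
exist in ergodic media under suitable ellipticity~\cite{V,RSY,RS}. The
difficulty is to show that this rate is positive and that the population
follows its mean. In~\cite{CP} both facts come from sending particles into
unexplored, hence independent, territory. We will see that both can fail in an
ergodic, and even polynomially mixing, environment. We prove the form of the
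theorem that holds in all ergodic environments, and we give a geometric
criterion for the original form.

\medskip

{\bf The model.}
Our notation is close to that of~\cite{CP}. Distances refer to the
$\ell_1$-norm $\|\cdot\|$ unless stated otherwise, and
$\K_n=\{x\in\Z^d:\|x\|\leq n\}$. Let $\A\subset\Z^d$ be a finite set containing
$\pm e_1,\ldots,\pm e_d$, and let $L_0=\max_{y\in\A}\|y\|$. A brood is a vector
$v\in\Z_+^{\A}$, of size $|v|=\sum_yv_y$; we allow $v=0$. An environment is a
field $\omega=(\omega_x,x\in\Z^d)$ of probability measures on broods, whose
law~$\IP$ is stationary and ergodic under the group of translations.
Given~$\omega$, a particle at~$x$ draws~$v$ from~$\omega_x$, independently of
everything else, and is replaced by $v_y$ children at $x+y$, $y\in\A$.

We write $\Po^x,\Eo^x$ for the process issued from one particle at~$x$, and omit
the superscript if $x=0$. Let $\eta_n(y)$ be the number of particles at~$y$ at
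time~$n$, and put
\[
 \ZZ_n=\sum_y\eta_n(y),\qquad m_n(x,y)=\Eo^x\eta_n(y).
\]
Every environment in this paper satisfies the following three conditions
of~\cite{CP}.

\medskip\noindent
{\bf Condition UE.} There is $\eps_0>0$ such that $\IP$-a.s.\
$\omega_0(v_e\geq1)\geq\eps_0$ for all $e\in\{\pm e_1,\ldots,\pm e_d\}$.

\medskip\noindent
{\bf Condition D.} There is $D_0>1$ such that $\IP$-a.s.\ $\Eo\ZZ_1\leq D_0$.

\medskip\noindent
{\bf Condition A.} $\IP[\omega_0(v_y\geq1)>0]>0$ for some $y\in\A$ of even norm.

\medskip\noindent
The remaining hypotheses of~\cite{CP} are assumed only where we say so.

\medskip\noindent
{\bf Condition ND} (no deaths). $\IP$-a.s., $\omega_0(|v|\geq1)=1$.

\medskip\noindent
{\bf Condition B} (branching). $\IP[\omega_0(|v|\geq2)>0]>0$.

\medskip\noindent
{\bf Condition I.} For some~$r$ the field~$\omega$ is \emph{$r$-dependent}: its
restrictions to any two sets at distance at least~$r$ are independent.

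\medskip

{\bf Statement of the results.}
The interior of $F\subset\R^d$ is denoted by~$F^o$. The event of exponential
growth is
\[
 \G=\Big\{\limsup_{n\to\infty}n^{-1}\ln\ZZ_n>0\Big\}.
\]
Our first theorem needs none of Conditions ND, B and~I.

\begin{theo}
\label{t_dich}
There is a deterministic, concave, upper semicontinuous function
$\beta:\R^d\to[-\infty,\ln D_0]$ with the following properties. The closure~$F$
of $\{\beta>-\infty\}$ is compact and contains the unit ball. Put
$B=\{\beta\geq0\}$ and $\Lambda=\max\beta$. Then, for $\IP$-almost
all~$\omega$:
\begin{itemize}
\item[(i)] $n^{-1}\ln\Eo\ZZ_n\to\Lambda$, and for every compact $G\subset F^o$,
\[
 \max_{x\in nG\cap\Z^d}|n^{-1}\ln\Eo\eta_n(x)-\beta(x/n)|\to0 .
\]
\item[(ii)] $\Po[\G]>0$ if and only if $\Lambda>0$. In that case
$B^o\neq\emptyset$.
\item[(iii)] $\Po$-a.s.\ on~$\G$ we have $n^{-1}\ln\ZZ_n\to\Lambda$ and, for
every compact $G\subset B^o$,
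\begin{equation}
\label{local}
 \max_{x\in nG\cap\Z^d}|n^{-1}\ln\eta_n(x)-\beta(x/n)|\to0 .
\end{equation}
\item[(iv)] $\Po$-a.s., for every closed~$G$ disjoint from~$B$ and all
large~$n$, the set $nG$ contains no particle at time~$n$.
\end{itemize}
\end{theo}

Thus exponential growth, at any rate and along any subsequence, forces the whole
profile~$\beta$. The population cannot grow at an intermediate exponential
rate, or fill only a part of~$B$ while growing exponentially. Part~(i) is a
variant of the results of~\cite{V,RS}. We prove it because steps other than
$\pm e_i$ may have zero weight here.

\begin{df}
An environment is called \emph{regular} if $\Po[\G]=1$ for $\IP$-almost
all~$\omega$.
\end{df}

In a regular environment $\Lambda>0$ and~(iii) holds almost surely. These are
the conclusions of Theorems~1.7 and~1.9 of~\cite{CP}. Under Condition~ND the
recurrence criterion, Theorem~1.6 of~\cite{CP}, follows too. If $\beta(0)>0$,
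the origin is a.s.\ visited infinitely often by~(\ref{local}). If
$\beta(0)\leq0$, it is a.s.\ visited finitely often, because an irreducible
branching Markov chain with $\limsup m_n(0,0)^{1/n}\leq1$ is
transient~\cite{M}.

We next ask which environments are regular. Let $S\subset\Z^d$ be a nonempty
stationary ergodic random set. We say that~$\omega$ \emph{branches on~$S$} if it
satisfies Condition~ND, the pair $(\omega,S)$ is stationary and ergodic, and for
some constant $\delta>0$
\begin{equation}
\label{branches}
 \omega_x(|v|\geq2)\geq\delta\qquad\text{for all }x\in S.
\end{equation}
Under Conditions ND and~B, an environment branches on
$S_\delta=\{x:\omega_x(|v|\geq2)\geq\delta\}$ for small~$\delta$. To measure
how well a path can stay away from~$S$, define for $c>0$
\[
 t_c(x)=e^{-c\dist(x,S)},\qquad T_c(x,y)=\inf\sum_{i=0}^{n-1}t_c(x_i),
\]
the infimum being over nearest-neighbor paths $x=x_0,\ldots,x_n=y$. By the
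shape theorem of first-passage percolation (Lemma~\ref{l_shape} below), there
is a deterministic seminorm~$\mu_c$, the time constant, such that a.s.\
$T_c(0,x)=\mu_c(x)+o(\|x\|)$.

\begin{theo}
\label{t_crit}
\begin{itemize}
\item[(i)] If $\mu_c$ is a norm for every $c>0$, then every environment that
branches on~$S$ is regular.
\item[(ii)] If $\mu_c\equiv0$ for some $c>0$, then (on an extension of the
probability space) there is an environment that branches on~$S$ and has
$\Lambda=0$.
\end{itemize}
In particular, suppose that the law of~$S$ is invariant under permutations and
sign changes of the coordinates. Then all environments that branch on~$S$ are
regular if and only if $\mu_c(e_1)>0$ for all $c>0$.
\end{theo}

Part~(i) puts no restriction on the correlations of the motion, and its
hypothesis follows from very weak mixing of~$S$. For a stationary field~$X$, let
\[
 \alpha_X(L)=\sup|\Cov(f,g)|,
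\]
where $f,g$ are $[0,1]$-valued functions of the restrictions of~$X$ to two
cubes of $L^d$ sites at distance at least~$L$. Let $\theta_X(L)\leq\alpha_X(L)$
be the same supremum over those $f,g$ that change by at most $1/L$ when~$X$ is
changed at one site. This is a weak dependence coefficient in the spirit
of~\cite{DL}. Finally, let
\[
 p_X(r)=\inf\IP[X_0\neq X'_0],
\]
where $(X,X')$ is jointly stationary and $X'$ is $r$-dependent. We identify~$S$
with its indicator field.

\begin{theo}
\label{t_mix}
\begin{itemize}
\item[(i)] If $d=1$, or if $\theta_S(L)=O((\ln L)^{-\nu})$ for some
$\nu>4d+3$, then $\mu_c$ is a norm for every $c>0$.
\item[(ii)] For $d\geq2$ there is a set~$S$ with $\alpha_S(L)=O((\ln L)^{-1})$
and $p_S(r)=o(r^{-(d-1)})$, such that $\mu_c\equiv0$ for every $c>0$.
\end{itemize}
\end{theo}

\begin{cor}
\label{c_mix}
An environment that branches on~$S$ is regular in each of the following cases:
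\begin{itemize}
\item[(a)] $d=1$;
\item[(b)] $\alpha_S(L)=O((\ln L)^{-\nu})$ for some $\nu>4d+3$;
\item[(c)] $p_S(r)=O(r^{-\gamma})$ for some $\gamma>d-1$.
\end{itemize}
Under Conditions ND and~B, it is enough to have (a), or to have (b) or~(c) with
$\omega$ in place of~$S$.
\end{cor}

Under Condition~I the coefficients $\alpha_\omega$ and $p_\omega$ eventually
vanish, so the case of~\cite{CP} is included. By Theorems~\ref{t_crit}(ii)
and~\ref{t_mix}(ii), for $d\geq2$ one can take neither $\nu=1$ in~(b) nor
$\gamma=d-1$ in~(c). In those counterexamples only~$S$ is known to mix. The last
theorem shows that $d-1$ is still the critical exponent when the whole
environment is required to mix.

\begin{theo}
\label{t_ex}
Let $d\geq2$. For each of the properties below there is an environment that has
this property, satisfies Conditions ND and~B, is a factor of an i.i.d.\ field,
and obeys
\begin{equation}
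\label{rate}
 p_\omega(r)=O\big(r^{-(d-1)}(\ln r)^{d-1}\big).
\end{equation}
\begin{itemize}
\item[(i)] $\beta(0)>0$, and yet $\Po[\ZZ_n=1\text{ for all }n]>0$ for
$\IP$-almost all~$\omega$.
\item[(ii)] $\Lambda=0$.
\end{itemize}
\end{theo}

\begin{rem}
{\rm Two points are left open. We do not determine the optimal powers of the
logarithm in Theorem~\ref{t_mix} and in~(\ref{rate}). Also, for sets without
lattice symmetry, Theorem~\ref{t_crit} does not cover the case where some
$\mu_c$ is degenerate but none vanishes identically.}
\end{rem}

\begin{example}
{\rm If every site branches with probability at least~$\delta$, then $S=\Z^d$
and $\mu_c=\|\cdot\|$, so ergodicity alone gives regularity.

Suppose next that $\omega$ satisfies Conditions ND and~B and is a
\emph{finitary} factor of an i.i.d.\ field. For small~$\delta$ and large~$r$,
the sites of $S_\delta$ with coding radius at most~$r$ form a nonempty finitely
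dependent set. Hence $\omega$ is regular, whatever the tail of the coding
radius.

In the other direction, let $S=S_1\times\cdots\times S_d$, $d\geq2$, where the
$S_i$ are independent Bernoulli subsets of~$\Z$ of density $1/2$. There are
lines in each coordinate direction arbitrarily far from~$S$, so
$\mu_c\equiv0$.}
\end{example}

\section{Proofs}
\label{s_proofs}

Section~\ref{s_prel} collects the consequences of ergodicity that take the place
of independence. Theorem~\ref{t_dich} is proved in Section~\ref{s_dich},
Theorem~\ref{t_crit} in Section~\ref{s_crit}, and the results on mixing in
Section~\ref{s_mix}. The examples of Theorem~\ref{t_ex} are built in
Section~\ref{s_ex}. Positive constants $C,C'$ may change from line to line.

\subsection{Consequences of ergodicity}
\label{s_prel}

The first lemma is a standard form of the shape theorem, cf.~\cite{Bo}.

\begin{lmm}
\label{l_shape}
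Let $(\sigma(z,z');z,z'\in\Z^m)$ be stationary under an ergodic action
of~$\Z^m$. Suppose that $\sigma(z,z'')\geq\sigma(z,z')+\sigma(z',z'')$ and
$|\sigma(z,z')|\leq C\|z-z'\|$. Then a.s.\
$\sigma(0,z)=\bar\sigma(z)+o(\|z\|)$, where $\bar\sigma:\R^m\to\R$ is
deterministic, concave, positively homogeneous and Lipschitz. Moreover,
$\bar\sigma(z)=\lim n^{-1}\IE\sigma(0,nz)$ for $z\in\Z^m$.
\end{lmm}

\noindent{\it Proof: }
The hypotheses give $|\sigma(z,z')-\sigma(w,w')|\leq C\|z-w\|+C\|z'-w'\|$.
By Kingman's theorem, $\sigma(0,nz)/n$ converges a.s.\ and in mean. The
inequality shows that the limit is invariant under all shifts, hence constant.
As a function of~$z$ it is superadditive, homogeneous and Lipschitz, so it
extends to~$\R^m$. The same inequality and a finite net of rational directions
make the convergence uniform in the direction.
\qed

Let $g$ be a real stationary field, defined from~$\omega$, whose increments
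between neighbors are bounded by a constant. Apply the lemma to
$\sigma(x,y)=g(y)-g(x)$. Since $g(nz)/n\to0$ in probability, $\bar\sigma=0$.
Therefore
\begin{equation}
\label{sublin}
 \IE[g(x)-g(0)]=0\ \text{ for all }x,\qquad\max_{\K_n}|g|=o(n)\quad\text{a.s.}
\end{equation}

\begin{lmm}
\label{l_steer}
There is $\delta_0\in(0,\eps_0]$ such that, for almost all~$\omega$, all
$\eps>0$ and all large~$n$,
\[
 \Po^y[\eta_k(x)\geq1]\geq\delta_0^k
 \qquad\text{whenever }y\in\K_{L_0n}\text{ and }k\geq\|x-y\|+\eps n.
\]
\end{lmm}

\noindent{\it Proof: }
By Condition~A, there are $\delta_0\in(0,\eps_0]$ and $y_0\in\A$ of even norm
such that the set $\{z:\omega_z(v_{y_0}\geq1)\geq\delta_0\}$ is a.s.\ nonempty.
By~(\ref{sublin}) it comes within $o(n)$ of every $y\in\K_{L_0n}$. Walk from~$y$
to this set, jump by~$y_0$, and walk back by unit steps. This is a loop of odd
length $o(n)$. Using it if parity requires, then a shortest path to~$x$, then
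steps back and forth, we get a path of length~$k$ from~$y$ to~$x$. Along each of
its steps a child is sent with probability at least~$\delta_0$.
\qed

Call an event \emph{hereditary} if it is invariant under spatial translations of
the process, and occurs whenever it occurs for the process formed by the
descendants of some particle. For instance, $\G$ is hereditary.

\begin{lmm}
\label{l_hered}
Let $H$ be hereditary, let $u(x)=\Po^x[H]$, and suppose that $\IE u(0)>0$. Then,
for almost all~$\omega$, we have $u>0$ everywhere, $\min_{\K_n}u=e^{-o(n)}$, and
$\Po[\G\setminus H]=0$.
\end{lmm}

\noindent{\it Proof: }
By Condition~UE, $u(x)\geq\eps_0u(y)$ for neighbors $x,y$. So $\{u(0)>0\}$ is an
invariant event, and has probability one. Also, (\ref{sublin}) applies to
$\ln u$. By the branching property,
\[
 \Po[H^c\mid\text{the first $n$ generations}]\leq\prod_x(1-u(x))^{\eta_n(x)}
 \leq\exp\big(-\ZZ_ne^{-o(n)}\big).
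\]
On~$\G$ the right side tends to~$0$ along a subsequence. The left side tends
a.s.\ to $\I_{H^c}$, by L\'evy's zero-one law.
\qed

\subsection{Proof of Theorem~\ref{t_dich}}
\label{s_dich}

\noindent{\bf Step 1: the exponent and the upper bounds.}
The variables $\ln m_n(x,y)$ are superadditive but may equal $-\infty$. We
therefore relax the constraint on the time. For an integer $K>\ln D_0$ and
$(s,x),(t,y)\in\Z\times\Z^d$, let
\[
 \sigma_K\big((s,x),(t,y)\big)=\max_{k\geq0}\big\{\ln m_k(x,y)-K|k-(t-s)|\big\}.
\]
By Condition~D, for every integer~$n$,
\begin{equation}
\label{penalty}
 \ln m_k(x,y)-K|k-n|\leq n\ln D_0-(K-\ln D_0)|k-n| .
\end{equation}
This bounds $\sigma_K$ linearly from above. The choice $k=\|x-y\|$ and
Condition~UE bound it linearly from below. It is superadditive, so
Lemma~\ref{l_shape} applies on $\Z^{1+d}$, with time shifts acting trivially.
Define
\[
 \beta_K(a)=\bar\sigma_K(1,a),\qquad\beta(a)=\inf_K\beta_K(a).
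\]
The $\beta_K$ are continuous, concave and nonincreasing in~$K$. So $\beta$ is
concave and upper semicontinuous, and $\beta\leq\ln D_0$. Condition~UE gives
$\beta(a)\geq\ln\eps_0$ for $\|a\|\leq1$. As $m_k(0,y)=0$ for $k<\|y\|/L_0$,
(\ref{penalty}) gives $\beta(a)=-\infty$ for $\|a\|>L_0$.

By concavity, $\beta$ is finite and continuous on~$F^o$. The inequality
$\beta(ta)\geq t\beta(a)+(1-t)\beta(0)$, $0<t<1$, shows that
$\sup_{F^o}\beta=\Lambda$. If $\Lambda>0$, concavity also gives
$B^o=\{a\in F^o:\beta(a)>0\}\neq\emptyset$.

For every~$K$ we have, uniformly in $x\in\K_{L_0n}$,
\begin{equation}
\label{upper}
 \ln m_n(0,x)\leq\sigma_K\big((0,0),(n,x)\big)=n\beta_K(x/n)+o(n).
\end{equation}
For compact~$G$ we have $\max_G\beta_K\downarrow\max_G\beta$. If moreover
$G\subset F^o$, then $\beta_K\to\beta$ uniformly on~$G$ by Dini's theorem. This
proves the upper bounds in~(i). By Markov's inequality and the Borel--Cantelli
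lemma, a.s.\ $\eta_n(x)\leq n^{d+2}m_n(0,x)$ for all large~$n$ and all~$x$. We
obtain~(iv), the upper bounds in~(iii), and $\Po[\G]=0$ if $\Lambda\leq0$.

\medskip\noindent{\bf Step 2: the lower bound for the mean.}
Say that an array $(\zeta_k(y))$ \emph{follows $a$ with precision~$\eps$} if for
every large~$n$ there are $k,y$ such that
\begin{equation}
\label{follow}
 |k-n|\leq\eps n,\qquad\|y-na\|\leq\eps n,\qquad
 \zeta_k(y)\geq e^{n(\beta(a)-\eps)}.
\end{equation}
The array $(m_k(0,y))$ a.s.\ follows every $a\in F^o$ with every precision.
Indeed, let $y$ be a lattice point closest to~$na$, and let $k$ attain the
maximum in $\sigma_K((0,0),(n,y))$. For large~$n$ this maximum is at least
$n(\beta(a)-\eps)$. By~(\ref{penalty}), $|k-n|\leq\eps n$ if $K$ was chosen
large enough.

Fix a compact $G\subset F^o$ and a small $\eps>0$. Choose finitely many rational
points~$a_i$ such that each $b\in G$ satisfies
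\begin{equation}
\label{net}
 \|b-(1-8\eps)a_i\|\leq\eps
\end{equation}
for some~$i$, and each~$i$ is used by some $b\in G$. For small~$\eps$ the $a_i$
lie in a fixed compact subset of~$F^o$. So $|\beta(a_i)-\beta(b)|\to0$ as
$\eps\to0$, uniformly over pairs satisfying~(\ref{net}).

Let $x\in nG\cap\Z^d$, let $a_i$ correspond to $b=x/n$, and put
$n'=\lfloor(1-8\eps)n\rfloor$. Take $k,y$ from~(\ref{follow}) for $a_i$
and~$n'$. For large~$n$,
\begin{equation}
\label{gap}
 y\in\K_{L_0n},\qquad\|x-y\|\leq3\eps n,\qquad7\eps n\leq n-k\leq10\eps n .
\end{equation}
Hence Lemma~\ref{l_steer} gives
\begin{equation}
\label{lower}
 m_n(0,x)\geq m_k(0,y)\,\delta_0^{n-k}\geq
 e^{n'(\beta(a_i)-\eps)}\delta_0^{10\eps n}.
\end{equation}
Letting $n\to\infty$ and then $\eps\to0$ proves the local statement in~(i). The
lower bound for $\Eo\ZZ_n$ follows, since $\sup_{F^o}\beta=\Lambda$.

\medskip\noindent{\bf Step 3: growth with positive probability.}
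Let $a\in\Q^d$ and $0<\eps<\beta(a)$. Let $H(a,\eps)$ be the event that
$(\eta_k(y))$ follows~$a$ with some precision smaller than~$\eps$. It is
hereditary and contained in~$\G$. We show that $\IE\Po[H(a,\eps)]>0$. As
in~\cite{CP}, we embed a branching process along the direction~$a$.

Fix~$K$ with $\ln D_0\leq(K-\ln D_0)\eps/2$. For positive integers $N,Q$ with
$Na\in\Z^d$, let
\[
 X_j=\max_{k\geq0}\Big\{\ln\Eo^{jNa}\big[\eta_k((j+1)Na)\wedge Q\big]
       -K|k-N|\Big\},\qquad j\geq0 .
\]
Let $k_j$ be the smallest maximizer and $\bar m_j$ the corresponding truncated
mean. For fixed~$N$, the variable $X_0$ is bounded uniformly in~$Q$, and it
increases to $\sigma_K((0,0),(N,Na))$ as $Q\to\infty$. Since $\beta_K\geq\beta$,
we can choose~$N$ and then~$Q$ so that $\IE X_0\geq N(\beta(a)-\eps/4)$. By
Birkhoff's theorem $J^{-1}\sum_{j<J}X_j$ converges a.s., and with positive
$\IP$-probability the limit is at least $N(\beta(a)-\eps/4)$.

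Fix such an~$\omega$. Put $n_J=\sum_{j<J}k_j$ and $P_J=\prod_{j<J}\bar m_j$. For
large~$J$ we have $\ln P_J\geq\sum_{j<J}X_j\geq JN(\beta(a)-\eps/2)>0$, and then
(\ref{penalty}) gives $|n_J-JN|\leq\eps JN/2$.

Generation~$0$ of the embedded process is the initial particle. Each member of
generation~$j$ sits at $jNa$ at time~$n_j$. It passes to generation $j+1$ its
descendants at $(j+1)Na$ at time $n_{j+1}$, keeping only~$Q$ of them if there
are more. Let $\Upsilon_j$ be the size of generation~$j$. Then $\Upsilon_j/P_j$
is a martingale of mean~$1$. The offspring variance in generation~$j$ is at most
$Q\bar m_j$, so
\[
 \Eo\big(\Upsilon_{j+1}/P_{j+1}-\Upsilon_j/P_j\big)^2\leq Q/P_{j+1},
\]
which is summable. The martingale thus converges in $L^2$, and its limit is
positive with positive probability. In that case $H(a,\eps)$ occurs, because
$\eta_{n_J}(JNa)\geq\Upsilon_J$; take $J=\lfloor n/N\rfloor$
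in~(\ref{follow}).

Together with Lemma~\ref{l_hered}, this completes the proof of~(ii).

\medskip\noindent{\bf Step 4: the lower bound on~$\G$.}
By Lemma~\ref{l_hered}, a.s.\ on~$\G$ the array $(\eta_k(y))$ follows every
rational $a\in B^o$ with every precision.

Fix $\eps>0$. Let $n$ be large, $x,y\in\K_{L_0n}$, and
$0\leq k\leq n-\|x-y\|-\eps n$. By Lemma~\ref{l_steer}, given the first~$k$
generations, $\eta_n(x)$ dominates a binomial variable with parameters
$\eta_k(y)$ and $\delta_0^{n-k}$. A binomial variable of mean at least~$n$ is
below half its mean with probability at most $e^{-n/8}$. There are polynomially
many triples $(k,x,y)$. So a.s., for large~$n$ and all these triples,
\[
 \eta_k(y)\delta_0^{n-k}\geq n\quad\Longrightarrow\quad
 \eta_n(x)\geq\tfrac12\eta_k(y)\delta_0^{n-k}.
\]
Let $G\subset B^o$ be compact. Then $\min_G\beta>0$, so for small~$\eps$ the
right side of~(\ref{lower}) grows exponentially. We may thus repeat
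(\ref{net})--(\ref{lower}) with $\eta_k(y)$ in place of $m_k(0,y)$, losing only
a factor~$2$. This gives~(\ref{local}). The lower bound for~$\ZZ_n$ follows from
$\sup_{B^o}\beta=\Lambda$.
\qed

\subsection{The induced random walk and proof of Theorem~\ref{t_crit}}
\label{s_crit}

We shall count particles when they leave a large ball, which may take a long
time. The next lemma links this count to~$\Lambda$. It is an instance of the
cocycle construction of~\cite{KRV,RSY}.

\begin{lmm}
\label{l_corr}
If $\Lambda\leq0$, then for almost all~$\omega$ there is $f:\Z^d\to\R$ with
$f(0)=0$, $\max_{\K_n}|f|=o(n)$, and
\begin{equation}
\label{superh}
 \sum_ym_1(x,y)e^{f(y)}\leq e^{f(x)}\qquad\text{for all }x.
\end{equation}
\end{lmm}

\noindent{\it Proof: }
For $0<s\leq1$, the stationary field $g_s(x)=\ln\sum_{n\geq0}e^{-sn}\Eo^x\ZZ_n$
is finite by Theorem~\ref{t_dich}(i), and
\begin{equation}
\label{almost}
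 \sum_ym_1(x,y)e^{g_s(y)-g_s(x)}\leq e^s .
\end{equation}
By Condition~UE its increments between neighbors are bounded by
$1+\ln\eps_0^{-1}$. They are centered by~(\ref{sublin}). By weak compactness
in~$L^2$ and Mazur's lemma, there are convex combinations $g^{(j)}$ of the
fields $g_s$, $s\leq1/j$, whose increments converge a.s. The left side
of~(\ref{almost}) is convex in the increments, so
$f=\lim_j(g^{(j)}-g^{(j)}(0))$ satisfies~(\ref{superh}). Its increments are
stationary, bounded and centered, so $\max_{\K_n}|f|=o(n)$ by
Lemma~\ref{l_shape}.
\qed

Now let $\omega$ branch on~$S$. Follow a single line of descent, choosing at each
step one of the children uniformly at random. Let $\xi_n$ be the position of the
chosen particle at time~$n$, and $v(n)$ its brood. This is an induced random
walk in the sense of~\cite{CP1,CP}. By Condition~D and Markov's inequality,
$\omega_x(v_e\geq1,|v|\leq2D_0/\eps_0)\geq\eps_0/2$ for each unit vector~$e$.
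Hence $\xi$ takes each unit step with probability at least
$\kappa=\eps_0^2/(4D_0)$. In particular
$\tau_L=\min\{n:\xi_n\notin\K_L\}$ is a.s.\ finite. Let $b_L$ be the number of
$n<\tau_L$ with $|v(n)|\geq2$.

\begin{lmm}
\label{l_bif}
Suppose that $\mu_c$ is a norm for $c=\ln(2/\kappa)$. Then there is a constant
$\gamma>0$ such that a.s.\ $b_L\geq\gamma L$ for all large~$L$.
\end{lmm}

\noindent{\it Proof: }
Write $t=t_c$ and $\Sigma_n=\sum_{i<n}t(\xi_i)$. Replace each jump of~$\xi$ by a
shortest nearest-neighbor path. Since $t$ changes by a factor at most~$e^c$
between neighbors, $T_c(0,\xi_n)\leq L_0e^{cL_0}\Sigma_n$. As $\mu_c$ is a norm,
\begin{equation}
\label{cost}
 \Sigma_{\tau_L}\geq C'L\qquad\text{for all large }L,
\end{equation}
with a deterministic $C'>0$. With $\delta$ from~(\ref{branches}), let
\[
 Y_n=\I\{\xi_n\in S,\,|v(n)|\geq2\}+\frac\delta2\big(t(\xi_{n+1})-t(\xi_n)\big).
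\]
We claim that the conditional mean of $Y_n$, given the past of the line, is at
least $\frac\delta2t(\xi_n)$. If $\xi_n\in S$, then $t(\xi_n)=1$ and this mean is
at least $\delta-\delta/2$. If $\xi_n\notin S$, some neighbor is closer to~$S$.
The conditional mean of $t(\xi_{n+1})$ is then at least
$\kappa e^ct(\xi_n)=2t(\xi_n)$, which proves the claim.

Moreover $|Y_n|\leq Ct(\xi_n)$ and $t\leq1$. So the martingale part of
$\sum_{i<n}Y_i$ has predictable quadratic variation at most $C\Sigma_n$. It is
a.s.\ $o(\Sigma_n)$, by the strong law for martingales and because
$\Sigma_n\to\infty$. The differences of~$t$ telescope, and therefore
\[
 b_L\geq\sum_{n<\tau_L}Y_n-\frac\delta2
 \geq\Big(\frac\delta2-o(1)\Big)\Sigma_{\tau_L}.
\]
The lemma follows from~(\ref{cost}).
\qed

\noindent{\it Proof of Theorem~\ref{t_crit}(i): }
Freeze every particle that is the first in its line of descent to be
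outside~$\K_L$. Let $N_L\leq\infty$ be the number of frozen particles. We pass
from bifurcations to particles as in Section~2.5 of~\cite{CP}. Given the family
tree and the positions, a particle with~$b$ bifurcations in its ancestry belongs
to the chosen line with probability at most~$2^{-b}$. So the conditional
probability of $\{b_L\geq\gamma L\}$ is at most $N_L2^{-\gamma L}$. By
Lemma~\ref{l_bif},
\begin{equation}
\label{many}
 \Po[N_L<2^{\gamma L-1}]\leq2\Po[b_L<\gamma L]\to0 .
\end{equation}

Suppose that $\Lambda\leq0$, and take $f$ from Lemma~\ref{l_corr}. The sum of
$e^f$ over the positions of all particles, frozen or not, is a supermartingale
starting from~$1$. Hence $\Eo N_L\leq\max_{\K_{L+L_0}}e^{-f}=e^{o(L)}$, contrary
to~(\ref{many}). So $\Lambda>0$.

By Theorem~\ref{t_dich}(ii), Lemma~\ref{l_hered} now applies to $H=\G$. When the
frozen particles are released, they start conditionally independent processes.
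Each of these realizes~$\G$ with probability at least $e^{-o(L)}$. Thus
\[
 \Po[\G^c]\leq\Po[N_L<2^{\gamma L-1}]+\exp\big(-2^{\gamma L-1}e^{-o(L)}\big),
\]
and the right side tends to~$0$.
\qed

\noindent{\it Proof of Theorem~\ref{t_crit}(ii): }
Write $t=t_c$. We first construct a function~$f$ with $f(0)=0$, whose increments
are stationary and ergodic jointly with~$S$, such that
\begin{equation}
\label{eikonal}
 \min_{\|e\|=1}\big(f(x+e)-f(x)\big)=-t(x)\qquad\text{for all }x.
\end{equation}
We obtain it as a weak limit, as is done for Busemann functions in~\cite{DH}.
Let $\Pi$ be a uniformly chosen translate of $N\Z^d$, independent of~$S$, and let
$f_N(x)=\inf_{y\in\Pi}T_c(x,y)$. Decomposing paths according to their first
step, we see that $f_N$ satisfies~(\ref{eikonal}) at every $x\notin\Pi$.

The set~$S$ and the increments of $f_N$ have a stationary joint law on the
compact space $(\{0,1\}\times[-1,1]^d)^{\Z^d}$. Take a weak limit point as
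$N\to\infty$. Being the increments of a function is a closed condition. So is
(\ref{eikonal}) at a given~$x$, since $t(x)$ is continuous in~$S$ (with $t=0$ for
the empty set). The latter condition had probability at least $1-N^{-d}$. Both
therefore hold a.s.\ in the limit, and in almost every ergodic component of the
limit. As $S$ is ergodic, almost every component gives~$S$ its original law.
Choose one such component.

For neighbors $x,y$, (\ref{eikonal}) gives
\begin{equation}
\label{grad}
 -t(x)\leq f(y)-f(x)\leq t(y)\leq e^ct(x).
\end{equation}
Summing along paths, we get $|f(x)|\leq T_c(0,x)+1$. This is $o(\|x\|)$ because
$\mu_c\equiv0$.

Let $e(x)$ be the first minimizer in~(\ref{eikonal}) for a fixed ordering of the
unit vectors. Put $\lambda=e^{-c}$ and $\A=\K_1$. A particle at $x\in S$ has two
children with probability $\lambda/4$ and one child otherwise. A particle
outside~$S$ has one child. Independently, each child moves to a uniform point of
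$x+\A$ with probability $\lambda/16$, and to $x+e(x)$ otherwise. This
environment satisfies Conditions UE, D and~A, and it branches on~$S$.

We use~(\ref{grad}) and the bounds $e^s\leq1+2s$, $e^{-s}\leq1-s/2$ on $[0,1]$.
For one child, landing at~$y$, the mean of $e^{\lambda(f(y)-f(x))}$ is at most
\[
 \frac\lambda{16}\big(1+2t(x)\big)
 +\Big(1-\frac\lambda{16}\Big)\Big(1-\frac{\lambda t(x)}2\Big)
 \leq1-\frac{\lambda t(x)}4 .
\]
The mean number of children is at most $1+\lambda t(x)/4$. So $\lambda f$
satisfies~(\ref{superh}), and
$1\leq\Eo\ZZ_n\leq\max_{\K_n}e^{-\lambda f}=e^{o(n)}$. Hence $\Lambda=0$.

For the last assertion of the theorem, note that $\{\mu_c=0\}$ is a linear
subspace. If it is invariant under permutations and sign changes of the
coordinates, it is $\{0\}$ or~$\R^d$.
\qed

\subsection{Proof of Theorem~\ref{t_mix} and Corollary~\ref{c_mix}}
\label{s_mix}

\noindent{\it Proof of Theorem~\ref{t_mix}(i): }
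For $d=1$ we have $\mu_c(1)=\IE t_c(0)>0$. Let $d\geq2$. We use a multiscale
scheme of the kind applied in~\cite{AP,DG} under other decoupling hypotheses.

Fix $s>1$ with $s(4d+3)<\nu$. For large integers $k_0$ and $R\geq e^{k_0}$, to be
chosen in this order, set
\[
 \ell_k=\lfloor(k+k_0)^s\rfloor,\qquad r_0=R,\qquad r_{k+1}=\ell_kr_k,
\]
\[
 a_1=1,\qquad a_{k+1}=(a_k-\ell_k^{-1})(1-17\ell_k^{-1}).
\]
For large~$k_0$ we have $18\leq\ell_k\leq\ell_{k+1}\leq2\ell_k$, $a_k\geq1/2$ and
$\ln r_k\geq k+k_0$.

The \emph{weight} of a nearest-neighbor path is the number of points of~$S$
within $\ell_\infty$-distance~$R$ of it. A \emph{$k$-path} is a nearest-neighbor
path that ends when it first reaches $\ell_\infty$-distance $r_k$ from its
starting point. For $k\geq1$ and $z\in r_k\Z^d$, let $W_k(z)$ be the least weight
of a $k$-path starting in the block $z+[0,r_k)^d$. It depends only on~$S$ in the
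cube $z+[-2r_k,3r_k)^d$, and it changes by at most~$1$ when one site is changed.
Put $q_k=\IP[W_k(0)<a_kr_k]$. We claim that
\begin{equation}
\label{rec}
 q_{k+1}\leq(3\ell_k)^{2d}\big(q_k^2+25\ell_k^2\,\theta_S(5r_k)\big).
\end{equation}

Consider the $(3\ell_k)^d$ blocks of side~$r_k$ in $[-r_{k+1},2r_{k+1})^d$. Call
one \emph{bad} if $W_k(z)<(a_k-\ell_k^{-1})r_k$. Suppose that the corners~$z$ of
the bad blocks are at mutual $\ell_\infty$-distances less than $10r_k$.

Take a $(k+1)$-path starting at $x\in[0,r_{k+1})^d$. One of its coordinates moves
by $r_{k+1}$; say the first one increases. With $h=r_k+2R+1$, the path crosses
each of the slabs
\[
 \{y:jh\leq y^{(1)}-x^{(1)}\leq jh+r_k\},\qquad
 0\leq j<\lfloor r_{k+1}/h\rfloor .
\]
Since $h\leq r_k(1+3/\ell_{k-1})$, there are at least $\ell_k-7$ slabs. In each
of them the path contains a $k$-path that starts on the left face and stays in
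the slab. The $R$-neighborhoods of these $k$-paths are disjoint, and at most $10$
of the $k$-paths start in bad blocks. So the path has weight at least
$(\ell_k-17)(a_k-\ell_k^{-1})r_k=a_{k+1}r_{k+1}$.

It follows that $W_{k+1}(0)<a_{k+1}r_{k+1}$ requires two bad blocks with corners
$z,z'$ at $\ell_\infty$-distance at least $10r_k$. Let $\psi$ equal~$1$ below
$(a_k-\ell_k^{-1})r_k$, equal~$0$ above $a_kr_k$, and be affine in between. The
functions $\psi(W_k(z))/(5\ell_k)$ and $\psi(W_k(z'))/(5\ell_k)$ are admissible
in the definition of $\theta_S(5r_k)$. Hence both blocks are bad with probability
at most
\[
 \IE\big[\psi(W_k(z))\psi(W_k(z'))\big]\leq q_k^2+25\ell_k^2\,\theta_S(5r_k).
\]
A union bound gives~(\ref{rec}).

We have $\theta_S(5r_k)\leq C\ell_k^{-\nu/s}$, with $C$ independent of $k_0$
and~$R$. If $q_k\leq\ell_k^{-2d-1}$, then
\[
 q_{k+1}\leq9^d\ell_k^{-2d-2}+C\ell_k^{2d+2-\nu/s}\leq\ell_{k+1}^{-2d-1},
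\]
provided $k_0$ is large, because $\nu/s>4d+3$. Fix such a~$k_0$. To start the
induction, split $[0,r_1)^d$ into $\ell_0^d$ cubes of side~$R$. As $d\geq2$, the
ergodic theorem shows that each of them contains at least $\ell_0R=r_1$ points
of~$S$, with probability tending to~$1$ as $R\to\infty$. On that event
$W_1(0)\geq r_1$. So $q_1\leq\ell_1^{-2d-1}$ for large~$R$, and then $q_k\to0$.

A site within $\ell_\infty$-distance~$R$ of~$S$ has $t_c\geq e^{-cdR}$, and it
contributes at most $(2R+1)^d$ to the weight of a path. Thus, with probability
at least $1-q_k$,
\[
 T_c(0,x)\geq e^{-cdR}\Big(\frac{r_k}{2(2R+1)^d}-1\Big)
 \qquad\text{whenever }\|x\|_\infty=r_k .
\]
Therefore $\mu_c$ is a norm.
\qed

\noindent{\it Proof of Theorem~\ref{t_mix}(ii): }
For $k\geq2$ let $w_k=\lceil\ln k\rceil$. The \emph{stick} of level~$k$,
direction~$i$ and base~$z$ is the set of sites within distance $w_k$ of
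$\{z+je_i:0\leq j\leq2^k\}$. It has diameter at most $2^{k+1}$ and at most
$C2^kw_k^{d-1}$ sites. Select each stick of level~$k$ independently with
probability $k^{-1}2^{-dk}$. Let $S$ be the complement of the union of the
selected sticks. It is stationary and ergodic. It is nonempty because the mean
number of selected sticks containing~$0$ is finite.

Keeping only the sticks of diameter less than~$r$ gives an $r$-dependent set, so
\[
 p_S(r)\leq C\sum_{k:\,2^{k+1}\geq r}k^{-1}w_k^{d-1}2^{-(d-1)k}=o(r^{-(d-1)}).
\]
Take two cubes of side~$L$ at distance at least~$L$. The restrictions of~$S$ to
them become independent once the sticks meeting both are discarded. Hence
\[
 \alpha_S(L)\leq C\sum_{k:\,2^{k+1}\geq L}k^{-1}2^{-dk}\,2^k(L+w_k)^{d-1}
 =O((\ln L)^{-1}).
\]

Fix $\eps>0$. Consider the event that a stick of level~$k$ and direction~$1$,
with base~$z$ satisfying $\|z\|\leq\eps2^k$, is selected. These events are
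independent, and their probabilities are at least $C'(\eps)/k$. So a.s.\
infinitely many of them occur. When one occurs, travelling along the axis of the
stick gives $T_c(0,2^ke_1)\leq2^k(2\eps+e^{-cw_k})$. Thus $\mu_c(e_1)\leq2\eps$
for every~$\eps$. The other directions are treated in the same way.
\qed

\noindent{\it Proof of Corollary~\ref{c_mix}: }
Let $(S,S')$ be jointly stationary with $S'$ being $L$-dependent. If $f$ is
admissible for $\theta_S(L)$, then
\[
 \IE|f(S)-f(S')|\leq L^{d-1}\IP[\I_S(0)\neq\I_{S'}(0)].
\]
Since the two admissible functions are independent when evaluated at~$S'$, we get
$\theta_S(L)\leq4L^{d-1}p_S(L)$. Also $\theta_S\leq\alpha_S$. In all three cases
Theorems~\ref{t_mix}(i) and~\ref{t_crit}(i) apply. For the last assertion take
$S=S_\delta$, for which $\alpha_S\leq\alpha_\omega$ and $p_S\leq p_\omega$.
\qed

\subsection{Proof of Theorem~\ref{t_ex}}
\label{s_ex}

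We build a hierarchy of channels that grow longer and wider, and forbid
branching inside them. The idea of keeping a uniformly elliptic walk in widening
channels around a stationary tree is due to Bramson, Zeitouni and
Zerner~\cite{BZZ}. We use a different tree, and a reversible walk.

\medskip\noindent{\bf Step 1: the environments.}
For $k\geq k_0$, let $\Pi_k$ be independent Bernoulli subsets of~$\Z^d$ of
densities $2^{-dk}$. Then
\begin{equation}
\label{void}
 \IP[\dist(0,\Pi_k)>s]\leq\exp\big(-C'(s2^{-k})^d\big),\qquad s\geq0 .
\end{equation}
Join each $z\in\Pi_k$ to the nearest point of $\Pi_{k+1}$, with ties broken
lexicographically. Use the shortest lattice path that adjusts the coordinates one
after another, and call it a \emph{link of level~$k$}. From a site~$y$ of this
link, the remaining length is $\dist(y,\Pi_{k+1})$. Let $\Gamma_k\supset\Pi_k$ be
the union of the links of level~$k$. Define the \emph{depth}
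\[
 \phi(x)=\sup_{k\geq k_0}\big(k-\dist(x,\Gamma_k)\big)^+ .
\]

At most $Ck^{d-1}(\ell+k)$ sites lie within distance~$k$ of a link of
length~$\ell$. By stationarity, (\ref{void}) and the Cauchy--Schwarz inequality,
the probability that $0$ is within distance~$k$ of a link of level~$k$ and length
at least~$s$ is at most
\begin{equation}
\label{link}
 Ck^{d-1}2^{-(d-1)k}\exp\big(-C'(s2^{-k})^d\big).
\end{equation}
For $s=0$ this is summable in~$k$. So $\phi$ is a.s.\ finite; it is also
integer-valued and $1$-Lipschitz. By (\ref{void}) and~(\ref{link}) we can fix
$k_0\geq2$ so large that the sets
\[
 S=\{x:\phi(x)=0\},\qquad
 S^*=\{x\in S:\dist(x,\Pi_k)\leq3^k\text{ for all }k\geq k_0\}
\]
have positive density.

Let $\vartheta=2\cdot8^{(d+1)(d+2)}$ and $\pi(x)=\vartheta^{\phi(x)}$. Let $P$ be
the Markov kernel with
\[
 P(x,y)=\frac1{2d+1}\min\Big\{1,\frac{\pi(y)}{\pi(x)}\Big\}
 \qquad\text{for }\|x-y\|=1,
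\]
and the remaining mass at~$x$. It is reversible with respect to~$\pi$, with
Dirichlet form
\[
 \EE(g)=\langle g,(I-P)g\rangle_\pi
 =\sum_{\text{edges }\{x,y\}}\frac{\pi(x)\wedge\pi(y)}{2d+1}
   \big(g(x)-g(y)\big)^2 .
\]
In both examples every particle has one child that moves according to~$P$. In
example~(i), a particle in~$S$ also leaves four children at its own site with
probability $1/2$. In example~(ii), a particle in~$S^*$ also leaves one child at
its own site with a probability $\delta>0$ chosen below. Both environments are
factors of an i.i.d.\ field and satisfy Conditions UE, D, A, ND and~B.

To check~(\ref{rate}), keep only the links whose level and length are at
most~$r$. In the definition of~$S^*$, keep only the conditions with $3^k\leq r$.
The resulting environment at~$x$ depends on the sets $\Pi_k$ only within distance
$3r+1$ of~$x$, so it is $(6r+3)$-dependent. By (\ref{void}) and~(\ref{link}), it
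differs from~$\omega$ at the origin with probability at most
\[
 C\sum_kk^{d-1}2^{-(d-1)k}\Big(e^{-C'(r2^{-k})^d}+\I\{k>r\}\Big)
 +\sum_{k:\,3^k>r}e^{-C'(3/2)^{dk}} .
\]
This is $O(r^{-(d-1)}(\ln r)^{d-1})$.

\medskip\noindent{\bf Step 2: example (i).}
For $x\in S$ we have $m_1(x,x)\geq2$, so $\beta(0)\geq\ln2$. The initial particle
can reach any given site without branching, with positive probability. It is
therefore enough to find a site from which the $P$-walk avoids~$S$ forever with
positive probability.

Let $n_k=8^{(d+2)k}$. By~(\ref{void}) and the Borel--Cantelli lemma, a.s.\ for
all large~$k$,
\begin{equation}
\label{dense}
 \dist(y,\Pi_j)\leq4^k\qquad\text{for all }y\in\K_{3n_k},\ k_0\leq j\leq k+1 .
\end{equation}
Fix such a~$k$, and let $U=\{x\in\K_{2n_k}:0<\phi(x)\leq k\}$.

Each $x\in U$ is joined to $\{\phi>k\}$ by a self-avoiding path of length at
most~$8^k$ on which $\phi\geq\phi(x)$. To see this, choose~$j$ with
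$\phi(x)=j-\dist(x,\Gamma_j)$ and walk straight towards~$\Gamma_j$. If $j>k$, the
depth exceeds~$k$ within~$k$ steps. Otherwise we reach~$\Gamma_j$ within~$k$
steps, and then follow links of levels $j,\ldots,k$ up to $\Pi_{k+1}$.
By~(\ref{dense}) the total length is at most $k+k4^k\leq8^k$. Finally, erase the
loops.

We now apply the canonical path method~\cite{DS}. Let $g$ vanish outside~$U$.
Use the Cauchy--Schwarz inequality along the path of each $x\in U$, and note that
an edge lies on at most $|\K_{8^k}|$ of these paths. This gives
\[
 \sum_x\pi(x)g(x)^2\leq C8^{(d+1)k}\EE(g).
\]
The restriction of~$P$ to~$U$ is self-adjoint in $\ell^2(\pi)$ and has
nonnegative entries. Its norm is thus its top eigenvalue, which is at most
$1-C'8^{-(d+1)k}$.

Start the walk at $x\in\K_{n_k}$ with $\phi(x)=k$. Since $\pi\leq\pi(x)$ on~$U$,
it stays in~$U$ for $n_k$ steps with probability at most
$|U|^{1/2}\exp(-C'8^k)$. By reversibility,
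$P^n(x,y)\leq\pi(y)/\pi(x)=\vartheta^{-k}$ for $y\in S$. So it hits~$S$ within
$n_k$ steps with probability at most
$n_k|\K_{n_k}|\vartheta^{-k}\leq C2^{-k}$. During this time it cannot leave
$\K_{2n_k}\subset\K_{n_{k+1}}$. Hence, with probability at least $1-C2^{-k}$, it
reaches a site of depth $k+1$ in $\K_{n_{k+1}}$ before visiting~$S$.

For large~$k$ we have $\phi(0)<k$, while $\K_{4^k}$ contains a point of~$\Pi_k$.
So $\K_{4^k}$ contains a site of depth exactly~$k$. By the strong Markov
property, the walk started there never visits~$S$ with probability at least
$1-C\sum_{j\geq k}2^{-j}$. This is positive for large~$k$, which proves~(i).

\medskip\noindent{\bf Step 3: example (ii).}
We show that there is a deterministic $C_1\geq2$ such that
\begin{equation}
\label{hardy}
 \sum_{x\in S^*}g(x)^2\leq C_1\EE(g)\qquad\text{for all finitely supported }g.
\end{equation}
From $x\in S^*$, take a shortest path to a nearest point $z_{k_0}$ of
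$\Pi_{k_0}$, and call it piece $k_0-1$. For $k\geq k_0$, let piece~$k$ be the
link from $z_k$ to its endpoint $z_{k+1}\in\Pi_{k+1}$. By the definition
of~$S^*$,
\[
 \|z_{k+1}-z_k\|\leq\|z_k-x\|+3^{k+1},
\]
and by induction $\|z_k-x\|\leq3^{k+1}$. So piece~$k$ has length at most
$3^{k+2}$ and stays within distance $3^{k+2}$ of~$x$. Since $\phi(z_k)\geq k$, we
have $g(z_k)=0$ for large~$k$. The Cauchy--Schwarz inequality yields
\[
 g(x)^2\leq\sum_{k\geq k_0-1}2^k3^{k+2}
 \sum_{\{y,y'\}\text{ in piece }k}\big(g(y)-g(y')\big)^2 .
\]
An edge belongs to piece~$k$ for at most $C3^{dk}$ sites~$x$. If it does and
$k\geq k_0$, then $\pi\geq\vartheta^k$ at both its ends; in all cases
$\pi\geq1$. As $\vartheta>2\cdot3^{d+1}$, summing over $x\in S^*$
gives~(\ref{hardy}).

Take $\delta=1/C_1$. The mean matrix $M=P+\delta\I_{S^*}$ is self-adjoint in
$\ell^2(\pi)$. Since $\pi=1$ on~$S^*$, (\ref{hardy}) says that
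$\langle g,Mg\rangle_\pi\leq\langle g,g\rangle_\pi$. The entries of~$M$ are
nonnegative, so its norm is at most~$1$, and
$m_n(0,y)\leq(\pi(y)/\pi(0))^{1/2}$. By~(\ref{sublin}),
$\max_{\K_n}\phi=o(n)$. Hence $1\leq\Eo\ZZ_n\leq e^{o(n)}$, that is,
$\Lambda=0$.
\qed

\begin{thebibliography}{99}

\bibitem{AP} S.~Andres, A.~Pr\'evost.
First passage percolation with long-range correlations and applications to
random Schr\"odinger operators. arXiv:2112.12096.

\bibitem{BGK} C.~Bartsch, N.~Gantert, M.~Kochler.
Survival and growth of a branching random walk in random environment.
arXiv:0906.4033.

\bibitem{Bo} D.~Boivin.
First passage percolation: the stationary case.
{\it Probab. Theory Related Fields} {\bf 86} (1990), 491--499.

\bibitem{BZZ} M.~Bramson, O.~Zeitouni, M.P.W.~Zerner.
Shortest spanning trees and a counterexample for random walks in random
environments. {\it Ann. Probab.} {\bf 34} (2006), 821--856.

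\bibitem{CP1} F.~Comets, S.~Popov.
On multidimensional branching random walks in random environment.
{\it Ann. Probab.} {\bf 35} (2007), 68--114.

\bibitem{CP} F.~Comets, S.~Popov.
Shape and local growth for multidimensional branching random walks in random
environment. {\it ALEA} {\bf 3} (2007), 273--299. Numbering as in
arXiv:0709.2926.

\bibitem{CY} F.~Comets, N.~Yoshida.
Branching random walks in space-time random environment: survival probability,
global and local growth rates.
{\it J. Theoret. Probab.} {\bf 24} (2011), 657--687.

\bibitem{DH} M.~Damron, J.~Hanson.
Busemann functions and infinite geodesics in two-dimensional first-passage
percolation. {\it Comm. Math. Phys.} {\bf 325} (2014), 917--963.

\bibitem{DG} V.~Dewan, D.~Gayet.
Random pseudometrics and applications. arXiv:2004.05057.

\bibitem{DS} P.~Diaconis, D.~Stroock.
Geometric bounds for eigenvalues of Markov chains.
{\it Ann. Appl. Probab.} {\bf 1} (1991), 36--61.

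\bibitem{DL} P.~Doukhan, S.~Louhichi.
A new weak dependence condition and applications to moment inequalities.
{\it Stochastic Process. Appl.} {\bf 84} (1999), 313--342.

\bibitem{GMPV} N.~Gantert, S.~M\"uller, S.~Popov, M.~Vachkovskaia.
Survival of branching random walks in random environment.
{\it J. Theoret. Probab.} {\bf 23} (2010), 1002--1014.

\bibitem{GM} O.~Garet, R.~Marchand.
The critical branching random walk in a random environment dies out.
{\it Electron. Commun. Probab.} {\bf 18} (2013), no.~9.

\bibitem{KRV} E.~Kosygina, F.~Rezakhanlou, S.R.S.~Varadhan.
Stochastic homogenization of Hamilton--Jacobi--Bellman equations.
{\it Comm. Pure Appl. Math.} {\bf 59} (2006), 1489--1521.

\bibitem{M} S.~M\"uller.
A criterion for transience of multidimensional branching random walk in random
environment. {\it Electron. J. Probab.} {\bf 13} (2008), 1189--1202.

\bibitem{RS} F.~Rassoul-Agha, T.~Sepp\"al\"ainen.
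Quenched point-to-point free energy for random walks in random potentials.
{\it Probab. Theory Related Fields} {\bf 158} (2014), 711--750.

\bibitem{RSY} F.~Rassoul-Agha, T.~Sepp\"al\"ainen, A.~Yilmaz.
Quenched free energy and large deviations for random walks in random potentials.
{\it Comm. Pure Appl. Math.} {\bf 66} (2013), 202--244.

\bibitem{V} S.R.S.~Varadhan.
Large deviations for random walks in a random environment.
{\it Comm. Pure Appl. Math.} {\bf 56} (2003), 1222--1245.

\end{thebibliography}

\end{document}
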